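\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CPbar}{\overline{\mathbb{CP}^{2}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}

\title[Large exotic families of Mazur manifolds]{Khovanov homology can distinguish arbitrarily many exotic Mazur manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nahm recently used Khovanov homology to distinguish exotic pairs of Mazur manifolds. We prove that, for every $n$, Khovanov homology distinguishes $n$ pairwise homeomorphic Mazur manifolds. Their common boundary is hyperbolic and has trivial mapping class group, and they stay pairwise non-diffeomorphic after any number of blow-ups. The proof uses neither gauge theory nor Floer theory. To our knowledge, three pairwise exotic Mazur manifolds were not previously known by any method.
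\end{abstract}

\maketitle

\section{Introduction}

Ren and Willis \cite{RW} showed that exotic compact, orientable $4$-manifolds can be detected without analysis, by means of the skein lasagna module of Morrison, Walker, and Wedrich \cite{MWW}. Nahm \cite[Theorem 1.1]{Nahm} then used the cobordism maps on Khovanov homology to distinguish exotic pairs of \emph{Mazur manifolds}, the contractible $4$-manifolds obtained from $D^4$ by attaching one $1$-handle and one $2$-handle. Such pairs had been found earlier by gauge and Floer theory \cite{AY,HMP,HP}. In this paper, we pass from pairs to families of any finite size.

\begin{thm}\label{thm:main}
For every integer $n\ge2$, Khovanov homology can distinguish $n$ pairwise homeomorphic Mazur manifolds. More precisely, there are infinitely many hyperbolic homology spheres with trivial mapping class group, each of which bounds oriented Mazur manifolds $W_1,\dots,W_n$ such that, for $i\neq j$,
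\begin{enumerate}
\item $W_i$ and $W_j$ are homeomorphic rel $\partial$, and
\item $W_i\#m\CPbar$ and $W_j\#m\CPbar$ are not diffeomorphic for any $m\ge0$.
\end{enumerate}
\end{thm}

As far as we know, the existence of such a family is new for every $n\ge3$, even if analysis is allowed. The difficulty is the restriction on the handles. Without it, gauge theory gives infinite exotic families of contractible manifolds \cite{AR,Gompf} (see also \cite{AAPY}), but these are made by attaching a cobordism to a cork, which adds handles. Taking boundary sums of exotic pairs adds handles as well. Infinite exotic families of knot traces are also known \cite{Nak}. Finally, exotic $4$-spheres detected by Khovanov homology have been announced \cite{OAI}. We do not use that work, and an exotic $4$-ball is never a Mazur manifold, by Property R \cite{Gab87}.

We prove Theorem~\ref{thm:main} in Section~\ref{sec:mazur}. Following Nahm, we obtain our manifolds as exteriors of blown-up slice disks. We use a link $L$ that becomes an unlink in $S^1\times S^2$ after $0$-surgery on any one of $n$ unknots. Each unknot then gives a system of slice disks for $L$ whose blown-up exterior is a Mazur manifold, however many components $L$ has. In Section~\ref{sec:brunnian} we show that $L$ can be assembled one component at a time from knots with a Brunnian property. The key new input is Proposition~\ref{prop:model}, which provides such a knot for which Khovanov homology separates one of the $n$ disks from all the others. Section~\ref{sec:blowup} extends \cite[Lemma 3.3]{Nahm} to several blow-ups, in the form that we need, and Appendix~\ref{sec:mcg} removes the symmetries of the boundary.

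Several other ideas are borrowed. Modifications that are undone by any one of several operations are familiar from Kawauchi's imitation theory \cite{Kaw}, and our Brunnian curves are boundaries of gropes as in \cite{CT}. Distinguishing disks by an explicit labeled smoothing is the method of Hayden and Sundberg \cite{HS}, and for $n=2$ Proposition~\ref{prop:model} is their computation for the knot $9_{46}$, up to mirroring. The Kinoshita--Terasaka knot was already used to break symmetry in \cite{AR}.

Our boundaries depend on $n$, so the following questions are not settled here.

\begin{question}
Is there an infinite family of pairwise exotic Mazur manifolds? If so, can Khovanov homology distinguish its members?
\end{question}

\subsection*{Conventions}

A map or isotopy is \emph{rel $\partial$} if it is the identity on the boundary. Mapping class groups include orientation reversing classes. If $\gamma$ is a framed knot in a $3$-manifold $M$, then $M(\gamma)$ is the result of surgery on $\gamma$.

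Khovanov homology is taken over $\Q$, with Frobenius algebra $\Q[x]/(x^2)$. Let $\Sigma\subset D^4$ be a properly embedded, oriented surface with boundary $L$. Reading its radial movie from $L$ to the empty link gives a map
\[
\ev{\Sigma}:Kh(L)\to\Q,
\]
which is $Kh(\Sigma)$ in the notation of \cite{HS} and $Kh(m(\Sigma))$ in that of \cite{Nahm}. Up to sign, it depends only on the diffeomorphism type of $(D^4,\Sigma)$ rel $\partial$; see \cite{Jac,MWW} and \cite[Lemma 2.3]{Nahm}.

\section{Many slice disks from Brunnian curves}\label{sec:brunnian}

Let $\gamma\subset S^3$ be a $0$-framed unknot. Remove from $D^4$ a collar of $S^3$ and a neighborhood of the standard disk bounded by $\gamma$. What remains is $S^1\times D^3$, with boundary $S^3(\gamma)$. Hence, if a knot $K\subset S^3\setminus\gamma$ bounds a disk $\Delta\subset S^3(\gamma)$, then $(K\times[0,1])\cup\Delta$ is a slice disk for $K$. Its isotopy class rel $\partial$ does not change if we isotope $\Delta$ rel $K$, or if we move $\gamma$ and $\Delta$ by an isotopy of $S^3$ that fixes $K$.

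\begin{defn}
An \emph{$n$-system} consists of a link $L\subset S^3$, disjoint $0$-framed unknots $\gamma_1,\dots,\gamma_n\subset S^3\setminus L$, and, for each $i$, disjoint disks in $S^3(\gamma_i)$ bounded by the components of $L$. For a component $K$ of $L$, we write $D_i(K)\subset D^4$ for the slice disk that comes from $\gamma_i$.
\end{defn}

The $\gamma_i$ may link each other in any way, since we never perform surgery on two of them at once.

\begin{defn}
Let $\gamma_1,\dots,\gamma_n\subset S^3$ be disjoint $0$-framed unknots. Let $H$ be a regular neighborhood of a connected graph that consists of the $\gamma_i$ and some arcs with endpoints on them. A simple closed curve $\delta\subset\partial H$ is \emph{Brunnian for $(H;\gamma_1,\dots,\gamma_n)$} if it bounds a properly embedded disk in $H(\gamma_i)$ for every $i$.
\end{defn}

We regard these disks as part of the data, so that a Brunnian curve is an $n$-system with one component. Note that $\partial H$ induces the $0$-framing on $\delta$, because this framing extends over a slice disk. The next lemma increases $n$.

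\begin{lem}\label{lem:commutator}
Let $\delta$ be Brunnian for $(H;\gamma_1,\dots,\gamma_n)$, and let $A\subset\partial H$ be an annulus with core $\delta$. Let $F$ be a once-punctured torus obtained by attaching a band to $A$, with $F\cap H=A$. Let $t\subset F$ be a simple closed curve that runs once over the band and crosses $\delta$ once. Assume that $t$ is unknotted and that $F$ induces the $0$-framing on it.

Thicken the band to a $1$-handle, so as to obtain a handlebody $H'\supset H$ with $F\subset\partial H'$, and let $\gamma_{n+1}$ be $t$ pushed slightly into $H'$. Then $\partial F$ is Brunnian for $(H';\gamma_1,\dots,\gamma_{n+1})$. Its disks are obtained by compressing $F$ along $\delta$ for $i\le n$, and along $t$ for $i=n+1$. Moreover, $\pi_1(H')=\pi_1(H)*\langle t\rangle$, and $\partial F$ represents the commutator $[\delta,t]$.
\end{lem}

\begin{proof}
The curve $t$ meets the cocore of the $1$-handle once. A regular neighborhood of their union in $H'$ is therefore a solid torus with core $\gamma_{n+1}$, and $H'$ is the boundary sum of this solid torus and a slightly shrunken copy of $H$. So $H'$ is a neighborhood of a graph of the required form. The curve $\delta$ bounds a disk in $H(\gamma_i)\subset H'(\gamma_i)$ for $i\le n$, and $t$ bounds a disk in $H'(\gamma_{n+1})$. Compressing a once-punctured torus along a nonseparating curve gives a disk. The last statement is immediate.
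\end{proof}

Brunnian curves are useful because they can be added to any system.

\begin{lem}\label{lem:stack}
Let $(L;\gamma_1,\dots,\gamma_n)$ be an $n$-system.
\begin{enumerate}
\item If $\delta$ is Brunnian for $(H;\gamma_1,\dots,\gamma_n)$ and $H\cap L=\emptyset$, then $L\cup\delta$ is an $n$-system in which each component keeps its $n$ slice disks, up to isotopy rel $\partial$.
\item If $\delta$ is Brunnian for an arbitrary $(H;\gamma'_1,\dots,\gamma'_n)$, then the hypothesis of \emph{(1)} can be achieved by isotoping each $\gamma_i$ separately in $S^3\setminus L$ and moving $(H;\gamma_1',\dots,\gamma_n')$ and $\delta$ by an isotopy of $S^3$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In $S^3(\gamma_i)$, the disk bounded by $\delta$ lies in $H(\gamma_i)$, so it has a ball neighborhood that misses $L$. Push the disks bounded by $L$ out of this ball by an isotopy that fixes $L$.

(2) The ordered links $\bigcup\gamma_i$ and $\bigcup\gamma_i'$ have unknotted components. Hence they are related by isotopies of $S^3$ and finitely many crossing changes between \emph{distinct} components. Such a crossing change is a finger move of some $\gamma_i$ along an arc that ends on another $\gamma_j$. By general position we may take this arc to miss $L$, and then the finger move is an isotopy of $\gamma_i$ in $S^3\setminus L$. Performing these moves one after another, we make $\bigcup\gamma_i$ isotopic in $S^3$ to $\bigcup\gamma_i'$.

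Now move $H$ and $\delta$ by an isotopy of $S^3$ so that $\gamma_i'=\gamma_i$ for all $i$. Perturb the arcs of the graph off $L$, and shrink $H$ towards the graph, carrying $\delta$ along.
\end{proof}

\section{Khovanov homology and a Brunnian knot}\label{sec:model}

This section is devoted to the following proposition.

\begin{prop}\label{prop:model}
For every $n\ge2$, there exist a genus one knot $K$ that is Brunnian for some $(H;\gamma_1,\dots,\gamma_n)$ and a class $\phi\in Kh(K)$ such that
\[
\ev{D_n(K)}(\phi)\neq0\qquad\text{and}\qquad\ev{D_i(K)}(\phi)=0\ \text{ for all }i<n.
\]
\end{prop}

The knot $K$ will bound a plumbing of two annuli. We construct the core of one of them first.

\subsection{A Brunnian Legendrian unknot}

Let $\theta$ be a Legendrian knot, with its front drawn in the page, and let $c$ be a right cusp. Choose a point $z$ of the page very close to $c$ and between the two branches of the cusp. Let $\ell\subset S^3$ be the line through $z$ perpendicular to the page, together with $\infty$, and let $\alpha$ be a short straight arc from $\ell$ to $c$.

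\begin{lem}\label{lem:theta}
For every $p\ge1$, there is a Legendrian unknot $\theta$ with $tb(\theta)=-1$ and a right cusp $c$ such that $\theta$ is Brunnian for some $(H;\gamma_1,\dots,\gamma_p)$, and $\ell\cup\alpha$ meets $H$ only at $c$, transversely to $\partial H$. The pair $(H,\theta)$ is obtained from a solid torus and its longitude by $p-1$ applications of Lemma~\ref{lem:commutator}.
\end{lem}

\begin{proof}
For $p=1$, take the front with two cusps and no crossings, and a thin solid torus that has $\theta$ as its $0$-framed longitude.

Suppose that $\theta$ and $H$ have been constructed for $p$. We draw the untwisted Whitehead double $\theta'$ of $\theta$ as follows. Take two nearby vertical translates of the front and orient them oppositely. This link has total $tb$ equal to $0$, and it bounds an annulus with core $\theta$ and framing $tb(\theta)=-1$. Insert two crossings between the two copies, one of them next to $c$. Each is a right-handed half twist and a negative crossing. So the total $tb$ becomes $-2$, and the annulus, which we now call $A$, has framing $0$.

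A Legendrian Reidemeister II move cancels the new crossing next to $c$ against the crossing that the two translates already had at $c$. This leaves two nested cusps, with $A$ lying flat between them. Let $c'$ be the inner one. Finally, away from $c$, cut the two parallel strands and close the ends with a right cusp and a left cusp that form a clasp. This adds two positive crossings and two cusps. The resulting knot $\theta'$ has $tb(\theta')=-2+2-1=-1$. It is unknotted, being an untwisted Whitehead double of an unknot. We keep the same $\ell$. We may assume that $\alpha$ enters $A$ at $c'$ and then runs in $A$ to its core, and we let $\alpha'$ be the part of $\alpha$ from $\ell$ to $c'$.

Both $A$ and $\partial H$ induce the $0$-framing on $\theta$. After rotating $H$ about $\theta$ inside a thin tube, we may therefore assume that $A\subset\partial H$ and that $\ell\cup\alpha'$ meets $H$ only at $c'$, transversely. The knot $\theta'$ bounds the surface $F$ obtained by plumbing a small Hopf band to $A$, on the side away from $H$. Let $h$ be the core of the Hopf band; it has framing $-1$. The two smoothings of $\theta\cup h$ in $F$ are connected sums of $\theta$ and $h$, so they are unknots. Their framings are $-1\pm1$, because $h$ has linking numbers $0$ and $\pm1$ with the two pushoffs of $\theta$ from $F$. Apply Lemma~\ref{lem:commutator}, with $t$ the smoothing that has framing $0$. The new $1$-handle is small and misses $\ell\cup\alpha'$.
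\end{proof}

\subsection{The knot}\label{subsec:knot}

Take $\theta$ and $H$ from Lemma~\ref{lem:theta} with $p=n-1$. Rotate the front clockwise by $45^\circ$ and straighten it into a grid diagram, with $r$ horizontal and $r$ vertical segments. The vertical segments cross over the horizontal ones, and the cusps become the northwest and southeast corners. In particular, $c$ is a southeast corner. By adding corners that are not cusps, we arrange that the horizontal segment $e$ ending at $c$ is very short and that its left end is a southwest corner. Thus $e$ is the bottom of a small cup, and $z$ lies in this cup.

Recall Rudolph's braided surface associated with the grid diagram \cite{Rud92,Rud95}. Extend each horizontal segment to a strand of a closed braid, running from left to right, and span this strand by a horizontal disk behind the page. Replace each vertical segment by a band with one positive crossing that passes in front of the intermediate disks. The result is an annulus with core $\theta$. Its framing is $tb(\theta)=-1$: each crossing of the grid diagram contributes its sign, and each northwest or southeast corner contributes $-\frac12$.

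We make three changes to this annulus, and call the result $F$.
\begin{enumerate}
\item[(a)] Replace the disk at the level of $e$ by a thin annulus $B$ along its boundary. The edges of $B$ are two adjacent strands, say the $g$th and $(g+1)$st, of a braid on $r+1$ strands, and the two bands at the ends of $e$ are attached to the upper edge. Twist $B$ by $\sigma_g^{3}$ in the middle of $e$, and by $\sigma_g^{-3}$ at the far right.
\item[(b)] Let each band that crosses the level of $e$ pass in front of $B$ if it is to the left of $e$, and behind $B$ if it is to the right of $e$.
\item[(c)] Choose one of the $r$ bands, call it $b$, and give it a second half twist in the same direction as its first.
\end{enumerate}
The annulus $B$ is unknotted and $0$-framed. Let $A\subset F$ be obtained by deleting the part of $B$ that does not run along $e$. Then $A$ is a band with core $\theta$ and framing
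\[
-1+\tfrac32-\tfrac12=0,
\]
where the last two terms come from (a) and (c); in particular, $A$ is an annulus. Since $\sigma_g^3$ exchanges the edges of $B$, the cores of $A$ and $B$ cross once in $F$. Hence $F$ is a once-punctured torus. We define $K:=\partial F$.

\begin{lem}\label{lem:position}
After an isotopy of $F$, the hypotheses of Lemma~\ref{lem:commutator} hold with $\delta=\theta$ and with $t$ the core of $B$.
\end{lem}

\begin{proof}
We have to move $A$ into $\partial H$ and the band $F\setminus A$ off $H$. Let $N$ be the solid torus made of a neighborhood of $\infty$ and the perpendicular lines through a small disk of the page that contains $z$ and $e$. It is a regular neighborhood of $\ell\cup\alpha$ in the pair $(S^3,\theta)$. By Lemma~\ref{lem:theta}, we may thus assume that $H\cap N$ is a thin slab around the part of this disk that is outside the cup. Along $e$, the handlebody $H$ then lies below $\theta$, and $\partial H$ is perpendicular to the page.

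We now isotope $F$, keeping $\theta$ fixed and ignoring $H$. Shrink $A$ to a thin annulus along $\theta$. The band $F\setminus A$ follows two horizontal rays that start at the ends of $e$ and meet at $\infty$. By (b), the left ray passes under everything that it crosses, and the right ray passes over everything. So we can swing the left ray until it points straight back, and the right ray until it points straight forward. The band now lies in $N$. It leaves the lower edge of $A$ just to the left of $\sigma_g^3$ and turns to the back, and it leaves the lower edge just to the right of $\sigma_g^3$ and turns to the front.

Measure angles about $e$ so that up, front, down, and back are $0^\circ$, $90^\circ$, $180^\circ$, and $270^\circ$. The twist $\sigma_g^3$ is right-handed, so $A$ turns by $+540^\circ$ from the left attaching point to the right one. Inside a thin tube about $e$, rotate by $+270^\circ$ at the left attaching point and by $-270^\circ$ at the right one. Between these points, $A$ becomes untwisted and perpendicular to the page. As it leaves $A$, the left end of the band now sweeps out the angles from $450^\circ$ to $270^\circ$, and the right end those from $-90^\circ$ to $90^\circ$. Both ends therefore pass above $e$, and the band is disjoint from $H$ except where it is attached.

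Finally, $A$ and $\partial H$ induce the same framing on $\theta$. So we can rotate the rest of $A$ about $\theta$ into $\partial H$ without moving the band.
\end{proof}

By Lemma~\ref{lem:commutator}, the knot $K$ is Brunnian for $\gamma_1,\dots,\gamma_{n-1}$ together with a pushoff $\gamma_n$ of the core of $B$. That lemma also describes the slice disks, as follows.
\begin{itemize}
\item For $i<n$, the disk $D_i(K)$ has a movie that starts with the saddle that cuts the band $F\setminus A$.
\item The disk $D_n(K)$ has a movie that starts with the saddle that cuts the band $F\setminus B$. This gives the two-component unlink $\partial B$, which is then capped off by two parallel copies of the standard disk bounded by $\gamma_n$.
\end{itemize}

\subsection{The cycle}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
We use the braided picture of $F$ from Subsection~\ref{subsec:knot}. Before change (c), the boundary is the closure of a braid
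\[
u\,\sigma_g^{3}\,v\,\sigma_g^{-3}
\]
on $r+1$ strands. Here $u$ and $v$ are products of words of the form $w\sigma_jw^{-1}$, one for each of the $r$ bands; change (b) affects only the conjugating words $w$. We obtain a diagram of $K$ by replacing the middle crossing $\sigma_j$ in the word of $b$ by two copies of this crossing, stacked vertically, with a bigon between them. The knot $K$ does not inherit the braid orientation. This is harmless, because the Khovanov complex depends on the orientation only through a grading shift.

Resolve every crossing horizontally. This is the $0$-resolution at the two crossings of $b$ and at the letters $\sigma_i$, and the $1$-resolution at the letters $\sigma_i^{-1}$. The smoothing consists of the $r+1$ circles of the braid and a small circle $O$ that comes from the bigon. Label every circle by $x$. Every crossing joins two different circles and $x^2=0$, so we have a cycle. Let $\phi\in Kh(K)$ be its class.

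We can cut the band $F\setminus A$ by a planar saddle between the $g$th and $(g+1)$st strands at the far left of the braid. This saddle merges two circles labeled $x$. Hence $\ev{D_i(K)}(\phi)=0$ for $i<n$.

We can cut the band $F\setminus B$ by a planar saddle across the bigon of $b$. This saddle splits $O$ into two circles, both labeled $x$. The new diagram is the closure of the braid $\beta$ obtained by deleting the middle crossing of the word of $b$, with two positive kinks added. The Reidemeister I map that removes a positive kink applies the counit to its small circle, and the counit sends $x$ to $1$. So $\phi$ is sent, up to sign, to the oriented resolution of the closure of $\beta$ with all labels $x$. This is Plamenevskaya's class $\psi(\beta)$, which has bidegree
\[
(0,sl(\beta))=(0,(r-1)-(r+1))=(0,-2).
\]

The braid $\beta$ is a product of $r-1$ conjugates of positive generators, so it is quasipositive. The class $\psi$ of a quasipositive braid is nonzero, also over $\Q$: resolving these generators maps it to the class $\psi$ of a trivial braid \cite{Pla}. The closure of $\beta$ is the two-component unlink $\partial B$, for which $Kh^{0,-2}$ is spanned by $x\otimes x$. The two standard disks send $x\otimes x$ to $\pm1$. Hence $\ev{D_n(K)}(\phi)\neq0$.
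\end{proof}

\section{Khovanov homology and disks in \texorpdfstring{$D^4\#m\CPbar$}{blow-ups of the 4-ball}}\label{sec:blowup}

Fix $m\ge1$ and write $P_m:=D^4\#m\CPbar$. For a slice disk $D\subset D^4$, let $\widehat D\subset P_m$ be the disk obtained by blowing up one point on $D$ and $m-1$ points off $D$. For $m=1$, the following lemma is a consequence of \cite[Lemma 3.3]{Nahm}, and our proof is a variant of the skein lasagna proof given there.

\begin{lem}\label{lem:blowup}
Let $D,D'$ be slice disks for a knot $K$. If $(P_m,\widehat D)$ and $(P_m,\widehat{D'})$ are diffeomorphic rel $\partial$, then $\ev{D}$ and $\ev{D'}$ have the same kernel.
\end{lem}

Let $\mathcal S$ be the $\mathfrak{gl}_2$ skein lasagna module over $\Q$ \cite{MWW}. We suppress framings of boundary links, which only shift gradings. A properly embedded surface $S$ has a class $[S]$ in this module. We have $\mathcal S(D^4;L)=Kh(L)^*$, and the class of $\Sigma\subset D^4$ is $\pm\ev\Sigma$. We use two known facts.

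\begin{enumerate}
\item[(F1)] For closed $X$ and $X'$, placing lasagna fillings side by side gives isomorphisms
\[
Kh(L)^*\otimes\mathcal S(X)\cong\mathcal S(D^4\#X;L),\qquad\mathcal S(X)\otimes\mathcal S(X')\cong\mathcal S(X\#X')
\]
\cite[Theorem 1.4 and Corollary 7.3]{MN}. In the first, the filling that represents an element of $Kh(L)^*$ can be placed in a collar of the boundary, and the other filling outside this collar.
\item[(F2)] For each $a\in H_2(\CPbar)$ there is a linear map $\rho_a:\mathcal S(\CPbar)\to\Q$ with the following property. If $S\subset P_1$ has homology class $a$ and is obtained from $\Sigma\subset D^4$ by blowing up a point on or off $\Sigma$, then $({\rm Id}\otimes\rho_a)[S]=\pm\ev\Sigma$. See \cite[Section 6.11]{RW} and \cite[Section 3, in particular Remark 3.2]{Nahm}.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:blowup}]
Write $D^\bullet$ for $D$ with a dot. If $D_0$ is the standard disk bounded by the unknot $U$, then $\ev{D_0}$ and $\ev{D_0^\bullet}$ form a basis of $Kh(U)^*$. By (F1),
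\[
[\widehat{D_0}]=\ev{D_0}\otimes\xi+\ev{D_0^\bullet}\otimes\eta
\]
for some $\xi,\eta\in\mathcal S(m\CPbar)$. If $m=1$, then $\xi\ne0$ by (F2). By (F2) again, the empty filling is nonzero in $\mathcal S(\CPbar)$. Each further blow-up tensors $\xi$ with the empty filling, so $\xi\neq0$ for all $m$.

Puncturing $D$ gives a concordance from $U$ to $K$, and $\widehat D$ is $\widehat{D_0}$ with this concordance attached in a collar. A cobordism in the collar acts only on the first factor in (F1). Hence, with suitable choices of signs,
\[
[\widehat D]=\ev D\otimes\xi+\ev{D^\bullet}\otimes\eta,
\]
and the same formula holds for $D'$.

Let $f:(P_m,\widehat D)\to(P_m,\widehat{D'})$ be a diffeomorphism rel $\partial$. We may assume that it is the identity on a collar. By (F1), it then acts as ${\rm Id}\otimes f_*$, where $f_*$ is an automorphism of $\mathcal S(m\CPbar)$. The map of an undotted disk is supported on $Kh^{0,-1}(K)$, and that of a dotted disk on $Kh^{0,1}(K)$. Comparing the parts supported on $Kh^{0,-1}(K)$, we get
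\[
\ev D\otimes f_*\xi=\pm\ev{D'}\otimes\xi.
\]
Since $\xi$ and $f_*\xi$ are nonzero, the lemma follows.
\end{proof}

\section{Exotic families of Mazur manifolds}\label{sec:mazur}

Consider an $n$-system whose link $L$ has $s$ components. For each $i$, blow up one point on each of the disjoint disks $D_i(K)$, and let $W_i\subset P_s$ be the exterior of the resulting disks $\widehat{D_i(K)}$.

\begin{lem}\label{lem:mazur}
The $W_i$ are Mazur manifolds, and their boundary is the result $Y$ of $+1$-surgery on every component of $L$. If $W_i\#m\CPbar$ and $W_j\#m\CPbar$ are diffeomorphic rel $\partial$ for some $m\ge0$, then $\ev{D_i(K)}$ and $\ev{D_j(K)}$ have the same kernel for every component $K$ of $L$.
\end{lem}

\begin{proof}
The normal framing of $\widehat{D_i(K)}$ restricts to the $+1$-framing of $K$. So the union $Z$ of a collar of $S^3$ and neighborhoods of these disks is the trace of $+1$-surgery on $L$, and the disks are the cores of its $2$-handles. Thus $P_s=Z\cup_YW_i$, where $Z$ and its cores do not depend on $i$. The linking numbers of $L$ vanish because $L$ is slice, so $Y$ is a homology sphere.

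The decomposition at the start of Section~\ref{sec:brunnian} presents $D^4$ as $S^1\times D^3$ with one $2$-handle attached. Push the disks bounded by $L$ from $S^3(\gamma_i)$ slightly into $S^1\times D^3$. They are then $s$ disjoint boundary parallel disks, and removing them amounts to adding $s$ $1$-handles. Blowing up a disk adds to the exterior a $2$-handle along its meridian, and this handle cancels the corresponding $1$-handle. Hence $W_i$ is $S^1\times D^3$ with one $2$-handle attached. Since $Y$ is a homology sphere, the attaching circle generates $\pi_1(S^1\times D^3)$, and $W_i$ is contractible.

A diffeomorphism $W_i\#m\CPbar\to W_j\#m\CPbar$ rel $\partial$ extends by the identity over $Z$. For each $K$, the extension is a diffeomorphism
\[
(P_{s+m},\widehat{D_i(K)})\to(P_{s+m},\widehat{D_j(K)})
\]
rel $\partial$. Now apply Lemma~\ref{lem:blowup}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
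We start with the Kinoshita--Terasaka knot $J$, whose only purpose is to break symmetry. It has genus $2$ \cite{Gab86}, and it is hyperbolic with trivial symmetry group \cite[Proposition 2.6]{AR}. It is also a band sum of a two-component unlink $U_1\cup U_2$.\footnote{Its usual diagram is obtained from the pretzel link $P(3,-2,2,-3)$ by inserting a clasp. The band move that cancels the two middle columns also frees the clasp, and leaves the unlink $P(3,-3)$.} Let $\gamma$ be a $0$-framed pushoff of $U_2$ that misses the band. In $S^3(\gamma)$, the knot $U_2$ bounds a disk whose interior misses $U_1$ and the band. So $J$ is isotopic there to $U_1$, which bounds a disk. Taking $n$ parallel copies of $\gamma$ makes $J$ an $n$-system.

For each $i=1,\dots,n$, take a copy $K_i$ of the knot of Proposition~\ref{prop:model}, with its unknots renumbered so that the last one becomes the $i$th. Add $K_1,\dots,K_n$ to the system one at a time, using Lemma~\ref{lem:stack}. Then use Lemma~\ref{lem:hyperbolic} to add one more component $\varepsilon$, of genus at most one, so that
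\[
L:=J\cup K_1\cup\dots\cup K_n\cup\varepsilon
\]
is hyperbolic. None of these steps changes the slice disks of the earlier components. So there are classes $\phi_i\in Kh(K_i)$ with
\begin{equation}\label{eq:separate}
\ev{D_i(K_i)}(\phi_i)\neq0\qquad\text{and}\qquad\ev{D_j(K_i)}(\phi_i)=0\ \text{ for }j\neq i.
\end{equation}

For $k\ge1$, replace every component of $L$ by $k$ parallel $0$-framed copies, and every disk by $k$ parallel copies. This is again an $n$-system. Lemma~\ref{lem:mazur} gives Mazur manifolds $W_1,\dots,W_n$ whose boundary $Y_k$ is the result of $1/k$-surgery on every component of $L$. Compact contractible $4$-manifolds with the same boundary are homeomorphic rel $\partial$ \cite{Fre,Boy}, which gives (1). By \eqref{eq:separate} and Lemma~\ref{lem:mazur}, the manifolds $W_i\#m\CPbar$ and $W_j\#m\CPbar$ are not diffeomorphic rel $\partial$ if $i\neq j$.

By Lemma~\ref{lem:mcg}, for large $k$ the manifold $Y_k$ is hyperbolic with trivial mapping class group, and infinitely many of the $Y_k$ are distinct. For such $k$, any diffeomorphism $W_i\#m\CPbar\to W_j\#m\CPbar$ would be isotopic to one that is the identity on $Y_k$. This gives (2).
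\end{proof}

\appendix

\section{The mapping class group of the boundary}\label{sec:mcg}

Here we prove the two lemmas that were used to control $Y_k$. We need the following case of a theorem of Myers \cite[Theorem 1.1]{Mye}. Let $M$ be a compact, connected, orientable $3$-manifold with no sphere in its boundary. Then every nonempty proper $1$-manifold in $M$ is homotopic rel endpoints to one whose exterior is irreducible, has incompressible boundary, and contains no essential annulus or torus.

\begin{lem}\label{lem:hyperbolic}
Let $(L;\gamma_1,\dots,\gamma_n)$ be an $n$-system with $n\geq2$. There is a knot $\varepsilon$ of genus at most one, Brunnian for some $(H;\gamma_1,\dots,\gamma_n)$ with $H\cap L=\emptyset$, such that $L\cup\varepsilon$ is hyperbolic.
\end{lem}

\begin{proof}
In the exterior of $L\cup\gamma_1\cup\dots\cup\gamma_n$, apply Myers' theorem to $n-1$ arcs, the $i$th of which joins the boundary tori of $\gamma_i$ and $\gamma_{i+1}$. Let $H$ be a neighborhood of the $\gamma_i$ and the resulting arcs, and let $Q$ be the exterior of $H\cup L$. Both $H$ and the handlebody of Lemma~\ref{lem:theta} with $p=n$ are boundary sums of $n$ solid tori with framed cores. So there is a diffeomorphism between them that respects the framed cores. Let $\varepsilon\subset\partial H$ be the image of $\theta$. It is Brunnian, and it bounds a once-punctured torus in $\partial H$.

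By Lemma~\ref{lem:commutator}, the group $\pi_1(H)$ has a basis $t_1,\dots,t_n$ in which $\varepsilon$ represents $w_n$. Here $w_1=t_1$ and $w_p=[w_{p-1}',t_p]$, where $w'_{p-1}$ is a conjugate of $w_{p-1}$ in $G_{p-1}:=\langle t_1,\dots,t_{p-1}\rangle$. The element $w_n$ is not a proper power, since its cyclically reduced word contains the letter $t_n$ with positive exponent exactly once.

We claim that $w_p$ lies in no proper free factor of $G_p$. This is clear for $p=1$. Suppose that $w_p$ lies in a free factor $G$. By the Kurosh subgroup theorem, $G\cap\langle w'_{p-1},t_p\rangle$ is a free factor of the rank two free group $\langle w'_{p-1},t_p\rangle$. It contains a nontrivial commutator, so it is the whole group. Then $G\cap G_{p-1}$ is a free factor of $G_{p-1}$ that contains $w'_{p-1}$. By induction it equals $G_{p-1}$, and so $G=G_p$. This proves the claim, which implies that $\varepsilon$ meets every essential disk of $H$.

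The exterior of $L\cup\varepsilon$ is $E=Q\cup_RH$, where $R$ is the complement of a neighborhood of $\varepsilon$ in $\partial H$. The surface $R$ is incompressible in $Q$ and in $H$, and both are irreducible. Hence $E$ is irreducible, and $\pi_1(Q)$ injects into $\pi_1(E)$. In particular, $\pi_1(E)$ contains the group of a closed surface of genus $n\geq2$. So $E$ is not Seifert fibered, since the group of a Seifert manifold with boundary is virtually the product of a free group and $\mathbb Z$.

Let $T\subset E$ be an incompressible torus that meets $R$ minimally. If $T$ misses $R$, then it lies in $Q$ and is boundary parallel. Otherwise, $R$ cuts $T$ into incompressible annuli in $Q$ and $H$, none of which is parallel into $R$. Each annulus in $Q$ is parallel to an annulus in $\partial H$, which must therefore contain $\varepsilon$. So all curves of $T\cap R$ are parallel to $\varepsilon$ in $\partial H$. Each annulus in $H$ then cuts off a solid torus from $H$. Since $w_n$ is not a proper power, the annulus is longitudinal in this solid torus, so it too is parallel to a neighborhood of $\varepsilon$ in $\partial H$. Thus $T$ can be isotoped into a collar of the boundary torus of $\varepsilon$, and it is boundary parallel. By Thurston's hyperbolization theorem \cite{Thu82}, $E$ is hyperbolic.
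\end{proof}

\begin{lem}\label{lem:mcg}
Let $L$ be a hyperbolic link that consists of the Kinoshita--Terasaka knot $J$ and knots of genus at most one. Let $Y_k$ be the result of $1/k$-surgery on every component. For all large $k$, the manifold $Y_k$ is hyperbolic and has trivial mapping class group. Infinitely many of the $Y_k$ are pairwise non-diffeomorphic.
\end{lem}

\begin{proof}
Let $E$ be the exterior of $L$. By the hyperbolic Dehn surgery theorem \cite{Thu79}, for large $k$ the manifold $Y_k$ is hyperbolic, and the cores of the surgery tori are geodesics that are shorter than all other primitive closed geodesics. The volume of $Y_k$ is less than that of $E$ and converges to it, which gives the last statement. By \cite{GMT}, the mapping class group of $Y_k$ is its isometry group.

Let $\mu_K$ and $\lambda_K$ be the meridian and longitude of a component $K$. Suppose that a mapping class of $E$ sends $\mu_K+k\lambda_K$ to $\pm(\mu_{K'}+k\lambda_{K'})$ for two values of $k$, with the same sign. Then it sends $\mu_K$ to $\pm\mu_{K'}$. The mapping class group of $E$ is finite. So for large $k$, every diffeomorphism of $E$ that permutes the surgery slopes also permutes the meridians.

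Let $f$ be an isometry of $Y_k$, with $k$ large. It has finite order and permutes the cores, so it restricts to a finite order diffeomorphism of $E$ that permutes the surgery slopes. By the previous paragraph, this restriction extends to a finite order diffeomorphism $\bar f$ of $(S^3,L)$. Since $J$ is the only component of genus $2$, it is preserved by $\bar f$. The symmetry group of $J$ is trivial, so $\bar f$ is isotopic to the identity on the exterior of $J$. A finite order diffeomorphism of a hyperbolic knot exterior that is isotopic to the identity is the identity \cite{FY}. Hence $f$ is the identity on $E$, and therefore on $Y_k$.
\end{proof}

\begin{thebibliography}{MWW22}

\bibitem[AAPY26]{AAPY} S.~Akbulut, A.~Akhmedov, B.~D.~Park, and E.~Z.~Y{\i}ld{\i}z, \emph{Contractible fillings, exotic embeddings of homology three-spheres, and braided surface bundles}, arXiv:2612.17198.

\bibitem[AR16]{AR} S.~Akbulut and D.~Ruberman, \emph{Absolutely exotic compact 4-manifolds}, Comment. Math. Helv. \textbf{91} (2016).

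\bibitem[AY19]{AY} S.~Akbulut and E.~Z.~Y{\i}ld{\i}z, \emph{Knot concordances in $S^1\times S^2$ and exotic smooth 4-manifolds}, J. G\"okova Geom. Topol. \textbf{13} (2019).

\bibitem[Boy86]{Boy} S.~Boyer, \emph{Simply-connected 4-manifolds with a given boundary}, Trans. Amer. Math. Soc. \textbf{298} (1986).

\bibitem[CT04]{CT} J.~Conant and P.~Teichner, \emph{Grope cobordism of classical knots}, Topology \textbf{43} (2004).

\bibitem[Fre82]{Fre} M.~H.~Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982).

\bibitem[FY83]{FY} M.~H.~Freedman and S.-T.~Yau, \emph{Homotopically trivial symmetries of Haken manifolds are toral}, Topology \textbf{22} (1983).

\bibitem[Gab86]{Gab86} D.~Gabai, \emph{Genera of the arborescent links}, Mem. Amer. Math. Soc. \textbf{59} (1986).

\bibitem[Gab87]{Gab87} D.~Gabai, \emph{Foliations and the topology of 3-manifolds. III}, J. Differential Geom. \textbf{26} (1987).

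\bibitem[GMT03]{GMT} D.~Gabai, G.~R.~Meyerhoff, and N.~Thurston, \emph{Homotopy hyperbolic 3-manifolds are hyperbolic}, Ann. of Math. \textbf{157} (2003).

\bibitem[Gom17]{Gompf} R.~E.~Gompf, \emph{Infinite order corks}, Geom. Topol. \textbf{21} (2017).

\bibitem[HMP21]{HMP} K.~Hayden, T.~E.~Mark, and L.~Piccirillo, \emph{Exotic Mazur manifolds and knot trace invariants}, Adv. Math. \textbf{391} (2021).

\bibitem[HP20]{HP} K.~Hayden and L.~Piccirillo, \emph{New curiosities in the menagerie of corks}, arXiv:2005.08928.

\bibitem[HS24]{HS} K.~Hayden and I.~Sundberg, \emph{Khovanov homology and exotic surfaces in the 4-ball}, J. Reine Angew. Math. \textbf{809} (2024).

\bibitem[Jac04]{Jac} M.~Jacobsson, \emph{An invariant of link cobordisms from Khovanov homology}, Algebr. Geom. Topol. \textbf{4} (2004).

\bibitem[Kaw89]{Kaw} A.~Kawauchi, \emph{Almost identical imitations of $(3,1)$-dimensional manifold pairs}, Osaka J. Math. \textbf{26} (1989).

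\bibitem[MN22]{MN} C.~Manolescu and I.~Neithalath, \emph{Skein lasagna modules for 2-handlebodies}, J. Reine Angew. Math. \textbf{788} (2022).

\bibitem[MWW22]{MWW} S.~Morrison, K.~Walker, and P.~Wedrich, \emph{Invariants of 4-manifolds from Khovanov--Rozansky link homology}, Geom. Topol. \textbf{26} (2022).

\bibitem[Mye93]{Mye} R.~Myers, \emph{Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. \textbf{49} (1993).

\bibitem[Nah25]{Nahm} G.~Nahm, \emph{Khovanov homology can distinguish exotic Mazur manifolds}, arXiv:2510.10809.

\bibitem[Nak25]{Nak} K.~Nakamura, \emph{Torus surgeries on knot traces}, arXiv:2503.20684.

\bibitem[OAI26]{OAI} OpenAI, \emph{Exotic four-spheres detected by Khovanov homology}, preprint, 2026; as cited in R.~Torres, \emph{Some constructions of nonorientable 4-manifolds}, arXiv:2607.15062.

\bibitem[Pla06]{Pla} O.~Plamenevskaya, \emph{Transverse knots and Khovanov homology}, Math. Res. Lett. \textbf{13} (2006).

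\bibitem[RW24]{RW} Q.~Ren and M.~Willis, \emph{Khovanov homology and exotic 4-manifolds}, arXiv:2402.10452.

\bibitem[Rud92]{Rud92} L.~Rudolph, \emph{Quasipositive annuli (Constructions of quasipositive knots and links, IV)}, J. Knot Theory Ramifications \textbf{1} (1992).

\bibitem[Rud95]{Rud95} L.~Rudolph, \emph{An obstruction to sliceness via contact geometry and ``classical'' gauge theory}, Invent. Math. \textbf{119} (1995).

\bibitem[Thu79]{Thu79} W.~P.~Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem[Thu82]{Thu82} W.~P.~Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. \textbf{6} (1982).

\end{thebibliography}

\end{document}
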